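\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\I}{{\mathbf 1}}
\nc{\bH}{{\mathbf H}}
\nc{\bF}{{\mathbf F}}
\nc{\bK}{{\mathbf K}}
\nc{\bL}{{\mathbf L}}
\nc{\bP}{{\mathbf P}}
\nc{\bS}{{\mathbf S}}
\nc{\bD}{{\mathbf D}}
\nc{\bR}{{\mathbf R}}
\nc{\bi}{{\mathbf i}}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BX}{{\mathbb X}}
\nc{\BP}{{\mathbb P}}
\nc{\BE}{{\mathbb E}}
\nc{\cX}{{\mathcal X}}
\nc{\cE}{{\mathcal E}}
\nc{\dd}{\mathrm{d}}
\nc{\sumne}{\sideset{}{^{\ne}}\sum}
\DeclareMathOperator{\BV}{Var}
\DeclareMathOperator{\dom}{dom}

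\begin{document}

\title{Chaos expansion and stochastic analysis\\ for the Pitman--Yor process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a chaos expansion with explicit kernel functions for the Pitman--Yor process, for all parameters $0\le\alpha<1$, $\theta>-\alpha$ and every base distribution. The case $\alpha=0$ contains the expansion of Peccati and the kernel formula of Last and Picker. The chaoses carry two indices and have fractional degrees $k(1+\alpha)+m$. They diagonalize the generator associated with the Malliavin gradient. We show that the bilinear form of Feng and Sun is always closable and that, for the uniform base distribution, its closure is the Dirichlet form of the two-parameter Fleming--Viot process. Hence this process is reversible, as conjectured by Forman, Pal, Rizzolo and Winkel. Finally we obtain the Poincar\'e inequality with spectral gap $(1+\alpha)(\theta+\alpha)$, decide for which base distributions this constant is optimal, and prove a sharp reverse inequality.
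\end{abstract}

\noindent
{\bf Keywords:} Pitman--Yor process, Dirichlet--Ferguson process, chaos expansion, Malliavin calculus, Dirichlet form, Fleming--Viot process, reversibility, Poincar\'e inequality

\smallskip
\noindent
{\bf AMS MSC 2020:} 60G57, 60H07, 60J60, 31C25

\section{Introduction}

Let $(\BX,\cX,\nu)$ be a probability space, $0\le\alpha<1$ and $\theta>-\alpha$. The {\em Pitman--Yor process} (PY process) is the random probability measure
\begin{equation}\label{zeta}
\zeta=\sum_{i=1}^\infty P_i\delta_{X_i},
\end{equation}
where $P_1>P_2>\cdots$ follow the Poisson--Dirichlet distribution $\mathrm{PD}(\alpha,\theta)$ and, independently, the $X_i$ are i.i.d.\ with law $\nu$; see \cite{PY97,Pitman06}. For $\alpha=0$ this is the Dirichlet--Ferguson process (DF process) with parameter measure $\rho=\theta\nu$. For $\alpha>0$ the masses decay like a power, which has made $\zeta$ a standard prior in Bayesian nonparametrics.

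In the DF case Peccati \cite{Peccati08} showed that every square-integrable $F=F(\zeta)$ is an orthogonal sum $\BE F+\sum_{n\ge1}\int f_n\,\dd\zeta^n$. Last and Picker \cite[Theorem 3.3]{LP} found that
\begin{equation}\label{LPkernel}
f_n(x_1,\ldots,x_n)=\frac{\theta+2n-1}{n!}\sum_{A\subset[n]}(-1)^{n-|A|}(\theta+|A|)^{(n-1)}\,
\BE F\big(\zeta_{\rho+\sum_{a\in A}\delta_{x_a}}\big).
\end{equation}
Here $[n]:=\{1,\ldots,n\}$, $c^{(n)}$ is a rising factorial and $\zeta_{\rho'}$ is a DF process with parameter measure $\rho'$. On this basis they built a Malliavin calculus, identified its generator with that of the Fleming--Viot process, reproved the Poincar\'e inequality of Stannat \cite{Stannat00} and established a reverse inequality.

Much less is known for $\alpha>0$. Functions of the masses alone are well understood through Petrov's diffusion \cite{Petrov09,FS10,FSWX11,GRSZ}. For functions of $\zeta$, Feng and Sun \cite{FS10} introduced the bilinear form
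\begin{equation}\label{FSform}
\cE(F,G)=\BE\int\nabla_xF\,\nabla_xG\,\zeta(\dd x),\qquad
\nabla_xF=\frac{\dd}{\dd t}F((1-t)\zeta+t\delta_x)\Big|_{t=0},
\end{equation}
on smooth cylinder functions (we omit their factor $1/2$). They proved closability in special cases, notably for $\alpha=1/2$ and $\BX=\N$ \cite{FS19}, and left the general case open. Their recent paper \cite{FS26} obtains closability for a different form, with a smaller diffusion coefficient. Zhang \cite{Zhang} asked whether \eqref{FSform} satisfies a Poincar\'e inequality when $\alpha=1/2$ and $\nu$ has infinite support in $\N$. A measure-valued diffusion with the law of $\zeta$ as stationary distribution was constructed pathwise in \cite{FRSW,SW}, and its reversibility is Conjecture~1 in \cite{FPRW}. One obstacle in these problems is that even $\zeta(B)$ need not belong to the domain of the generator \cite[Section 3.1]{FS19}. Polynomials in $\zeta$ are therefore not the right building blocks.

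In Section \ref{sec:chaos} we prove our main result, an orthogonal decomposition
\[
L^2(\BP)=\bigoplus_{k,m\ge0}\bF_{k,m}
\]
with explicit kernel functions. An element of $\bF_{k,m}$ is a sum in which $k$ atoms enter through centred functions of their locations, each with the weight $P_i^{1+\alpha}$, multiplied by a polynomial of degree $m$ in the masses. For instance, $\bF_{1,0}$ consists of the variables $\sum_iP_i^{1+\alpha}g(X_i)$ with $\int g\,\dd\nu=0$. The kernels are alternating sums of Palm expectations with fractional multiplicities. For $\alpha=0$ we recover \eqref{LPkernel} by collecting the terms with $k+m=n$.

In Section \ref{sec:Malliavin} we introduce a gradient $\nabla$, its adjoint $\delta$ and the generator $L=-\delta\nabla$. We show that $-L$ acts on $\bF_{k,m}$ as multiplication by
\begin{equation}\label{lambda}
\lambda_{k,m}:=\lambda(k(1+\alpha)+m),\qquad\text{where }\lambda(d):=d(\theta+d-1).
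\end{equation}
In Section \ref{sec:FV} we settle the closability problem and the reversibility conjecture, both in the whole parameter range. Section \ref{sec:Poincare} contains the Poincar\'e inequality
\[
\BV(F)\le\frac{1}{(1+\alpha)(\theta+\alpha)}\,\cE(F,F),
\]
which in particular answers Zhang's question. In Section \ref{sec:reverse} we extend the reverse inequality from \cite{LP}. Two moment identities are proved in the appendix.

Several ingredients have predecessors. For $k=0$ the eigenvalues \eqref{lambda} are those of Petrov \cite{Petrov09}, and our lowering relation \eqref{lower} is the duality studied in \cite{GRSZ}. The link between such relations and alternating sums is familiar from \cite{EG93}. Fractional moments are used in \cite{FS26} to verify integration by parts for the modified form. The power $b^{1+\alpha}$ is the scale function of the squared Bessel process of dimension $-2\alpha$, which drives the atoms in \cite{FRSW}.

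\section{The Pitman--Yor process}\label{sec:PY}

Let $B_i$, $i\in\N$, be independent with distributions $\mathrm{Beta}(1-\alpha,\theta+i\alpha)$ and put $V_i:=B_i\prod_{j<i}(1-B_j)$. Then $\mathrm{PD}(\alpha,\theta)$ is the law of the decreasing rearrangement $P=(P_i)$ of $(V_i)$, and $(V_i)$ is a size-biased permutation of $P$; see \cite{PY97,Pitman06}. Almost surely the $P_i$ are positive, distinct and sum to one.

We assume that the $\sigma$-field of our probability space $(\Omega,\mathcal A,\BP)$ is generated by $P$ and $X=(X_i)$. Thus a random variable is a function of the marked point set $\{(P_i,X_i):i\in\N\}$. This includes all functions of $\zeta$. For non-atomic $\nu$ there are no others, up to null sets; see Theorem \ref{t:closure}. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\BP)$, $\nu(g):=\int g\,\dd\nu$, and $\sum^{\ne}$ for a sum over tuples with distinct entries.

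For $r\in\N$ and $s=(s_1,\ldots,s_r)\in(\alpha,\infty)^r$ let $|s|:=s_1+\cdots+s_r$ and
\begin{equation}\label{w}
w(s):=\frac{\Gamma(\theta+1)}{\Gamma(\theta+|s|)}\prod_{l=1}^{r-1}(\theta+l\alpha)\prod_{l=1}^r\frac{\Gamma(s_l-\alpha)}{\Gamma(1-\alpha)}.
\end{equation}
Let $(W_0,\ldots,W_r)$ have the Dirichlet distribution with parameters $\theta+r\alpha,s_1-\alpha,\ldots,s_r-\alpha$. Independently, let $(P',X')$ be defined as $(P,X)$ with $\theta+r\alpha$ in place of $\theta$. For $x\in\BX^r$ we define the {\em Palm expectation}
\begin{equation}\label{Palm}
T_F(s;x):=\BE F\big(\{(W_l,x_l):l\in[r]\}\cup\{(W_0P'_i,X'_i):i\in\N\}\big).
\end{equation}
If $F=F(\zeta)$, this is $\BE F(\sum_lW_l\delta_{x_l}+W_0\zeta')$ for a PY process $\zeta'$ with parameters $\alpha$ and $\theta+r\alpha$. For $r=0$ we put $w:=1$ and $T_F:=\BE F$. We have the Mecke-type equation
\begin{equation}\label{Mecke}
\BE\bigg[F\sumne_{i_1,\ldots,i_r}P_{i_1}^{s_1}\cdots P_{i_r}^{s_r}\,h(X_{i_1},\ldots,X_{i_r})\bigg]
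=w(s)\int T_F(s;x)h(x)\,\nu^r(\dd x)
\end{equation}
for measurable $F,h\ge0$, and hence under absolute integrability. Indeed, the first $r$ size-biased picks are $r$ given atoms with masses $p_1,\ldots,p_r$ with probability $\prod_{l\le r}p_l/\prod_{l<r}(1-p_1-\cdots-p_l)$. Dividing the density of $(V_1,\ldots,V_r)$ by this probability, we find the factorial moment density of the masses (see also \cite{Handa09}),
\begin{equation}\label{density}
\frac{\Gamma(\theta+1)\prod_{l=1}^{r-1}(\theta+l\alpha)}{\Gamma(1-\alpha)^r\,\Gamma(\theta+r\alpha)}\,
(1-|p|)^{\theta+r\alpha-1}\prod_{l=1}^rp_l^{-1-\alpha},\qquad p_l>0,\ |p|<1.
\end{equation}
The remaining masses, after normalization, are independent of $(V_1,\ldots,V_r)$ and have law $\mathrm{PD}(\alpha,\theta+r\alpha)$. This gives \eqref{Mecke}.

Let $s^l$ arise from $s$ by lowering $s_l$ by one if $s_l>1+\alpha$, and by deleting $s_l$ if $s_l=1$. By \eqref{w},
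\begin{equation}\label{rec}
(\theta+|s|-1)\,w(s)=
\begin{cases}
(s_l-1-\alpha)\,w(s^l),& s_l>1+\alpha,\\
(\theta+(r-1)\alpha)\,w(s^l),& s_l=1.
\end{cases}
\end{equation}

A {\em monomial} of degree $|s|$ with {\em factors} $(s_l,g_l)$, $l\in[r]$, is an expression
\begin{equation}\label{monomial}
M=\sumne_{i_1,\ldots,i_r}\ \prod_{l=1}^rP_{i_l}^{s_l}g_l(X_{i_l}),
\end{equation}
where $s_l\ge1$ and the $g_l$ are bounded and measurable. For $r=0$ we put $M:=1$. By \eqref{Mecke}, $\BE M=w(s)\prod_l\nu(g_l)$. Let $\partial_iM$ be the partial derivative of \eqref{monomial} with respect to $P_i$, the masses being treated as free variables, and let
\begin{equation}\label{nabla}
\nabla_iM:=\partial_iM-\sum_jP_j\,\partial_jM=\partial_iM-|s|M.
\end{equation}
Both $M$ and $\sup_i|\nabla_iM|$ are bounded. We call $M$ {\em regular} if each factor is of one of the types
\[
\text{(a) } s_l\ge2;\qquad\text{(b) } s_l=1+\alpha\text{ and }\nu(g_l)=0;\qquad\text{(c) } s_l=1\text{ and }g_l\equiv1.
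\]
In this case we define
\begin{equation}\label{Delta}
\Delta M:=\sum_{l\text{ of type (a)}}s_l(s_l-1-\alpha)M^l+(\theta+(r-1)\alpha)\sum_{l\text{ of type (c)}}M^l,
\qquad LM:=\Delta M-\lambda(|s|)M,
\end{equation}
where $M^l$ is obtained by lowering $s_l$ by one (type (a)) or by deleting the $l$-th factor (type (c)). The following integration by parts formula is proved in the appendix.

\begin{proposition}\label{p:ibp}
If $M$ is a regular monomial and $N$ is any monomial, then
\begin{equation}\label{ibp}
\BE\sum_iP_i\,\nabla_iM\,\nabla_iN=-\langle LM,N\rangle.
\end{equation}
\end{proposition}

\section{Chaos expansion}\label{sec:chaos}

For $k\in\N$ let $\bH_k$ be the space of all (not necessarily symmetric) $h\in L^2(\nu^k)$ whose $\nu$-integral in each single variable vanishes a.e., and let $\bH_0:=\R$. We put
\[
\theta_k:=\theta+2k(1+\alpha),\qquad k\in\N_0.
\]

Fix $k$ symbols $1',\ldots,k'$, called roots. For $m\in\N_0$ let $\Sigma_{k,m}$ be the set of partitions of $\{1',\ldots,k'\}\cup[m]$ in which the roots lie in different blocks. We call its elements {\em patterns}. Let $\sigma\in\Sigma_{k,m}$ have $r$ blocks, numbered so that the $l$-th block contains $l'$ for $l\le k$, and let $n_l$ be the number of elements of $[m]$ in the $l$-th block. Define $s_\sigma=(s_1,\ldots,s_r)$ and two positive weights by
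\begin{gather*}
s_l:=1+\alpha+n_l\quad(l\le k),\qquad s_l:=n_l\quad(l>k),\\
w_\sigma:=w(s_\sigma),\qquad v_\sigma:=w(s_1+1+\alpha,\ldots,s_k+1+\alpha,s_{k+1},\ldots,s_r).
\end{gather*}
The formula
\begin{equation}\label{J}
J_\sigma h:=\sumne_{i_1,\ldots,i_r}P_{i_1}^{s_1}\cdots P_{i_r}^{s_r}\,h(X_{i_1},\ldots,X_{i_k})
\end{equation}
defines a contraction $J_\sigma\colon\bH_k\to L^2(\BP)$, by Jensen's inequality. For $A\subset[m]$ let $\sigma|A\in\Sigma_{k,|A|}$ be the restriction of $\sigma$ to the roots and $A$, with $A$ relabelled in increasing order. Since $\sum_iP_i=1$,
\begin{equation}\label{consistent}
\sum_{\sigma\in\Sigma_{k,m}:\,\sigma|A=\tau}J_\sigma=J_\tau,\qquad\tau\in\Sigma_{k,|A|}.
\end{equation}

A {\em kernel function} is a family $f=(f(\sigma))_{\sigma\in\Sigma_{k,m}}$ in $\bH_k$ which is invariant under permutations of $[m]$ and under simultaneous permutations of the $k$ roots and the $k$ variables. These families form a Hilbert space $\bK_{k,m}$ with scalar product
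\[
(f,g)_{k,m}:=\sum_{\sigma\in\Sigma_{k,m}}v_\sigma\int f(\sigma)g(\sigma)\,\dd\nu^k.
\]
Let $\bH_{k,m}$ be the subspace of {\em conditionally centred} kernel functions, defined by
\begin{equation}\label{condcent}
\sum_{\sigma:\,\sigma|[m-1]=\tau}v_\sigma f(\sigma)=0,\qquad\tau\in\Sigma_{k,m-1}.
\end{equation}
There is no condition if $m=0$. The {\em multiple integral} of $f\in\bK_{k,m}$ is
\[
I_{k,m}(f):=\sum_{\sigma\in\Sigma_{k,m}}J_\sigma f(\sigma).
\]

For $F\in L^2(\BP)$ and $x\in\BX^k$ we centre the Palm expectation \eqref{Palm} in the root variables and integrate out the others:
\[
D_F(\sigma)(x):=\int T_F(s_\sigma;y)\prod_{l\le k}(\delta_{x_l}-\nu)(\dd y_l)\prod_{l>k}\nu(\dd y_l).
\]
By \eqref{Mecke} we have $T_F(s_\sigma;\cdot)\in L^2(\nu^r)$, and the adjoint of $J_\sigma$ is given by
\begin{equation}\label{adjoint}
J_\sigma^*F=w_\sigma D_F(\sigma).
\end{equation}
Finally let $c_{k,0,0}:=1$ and
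\begin{equation}\label{c}
c_{k,m,j}:=(-1)^{m-j}\,\frac{\theta_k+2m-1}{m!}\,(\theta_k+j)^{(m-1)},\qquad m\ge1,\ 0\le j\le m.
\end{equation}

\begin{theorem}\label{t:chaos}
Let $0\le\alpha<1$, $\theta>-\alpha$ and $F\in L^2(\BP)$. There are unique $f_{k,m}\in\bH_{k,m}$ such that
\begin{equation}\label{chaos}
F=\sum_{k,m=0}^\infty I_{k,m}(f_{k,m})\qquad\text{in }L^2(\BP).
\end{equation}
They are given by
\begin{equation}\label{kernel}
f_{k,m}(\sigma)=\frac1{k!}\sum_{A\subset[m]}c_{k,m,|A|}\,\frac{w_{\sigma|A}}{v_{\sigma|A}}\,D_F(\sigma|A).
\end{equation}
The spaces $I_{k,m}(\bH_{k,m})$ are closed and mutually orthogonal. If $G\in L^2(\BP)$ has the kernel functions $g_{k,m}$, then
\begin{equation}\label{iso}
\BE FG=\sum_{k,m=0}^\infty\frac{k!\,m!}{(\theta_k+m)^{(m)}}\,(f_{k,m},g_{k,m})_{k,m}.
\end{equation}
\end{theorem}

\begin{remark}
The theorem applies to $F=F(\zeta)$ for every $\nu$. If $\nu$ has atoms, then $\zeta$ does not determine the masses $P_i$, and the individual terms in \eqref{chaos} need not be functions of $\zeta$. For $\alpha>0$ the proof of Theorem \ref{t:sharp} exhibits this for the term with $(k,m)=(1,0)$.
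\end{remark}

We prepare the proof with four lemmas. Let $\bP_{k,m}:=\sum_{\sigma\in\Sigma_{k,m}}J_\sigma\bH_k$ and $\bP_{k,-1}:=\{0\}$. These spaces increase with $m$ by \eqref{consistent}, and symmetrization shows that $\bP_{k,m}=I_{k,m}(\bK_{k,m})$. Let $\bP$ be their linear span and define the {\em chaos}
\[
\bF_{k,m}:=\{G\in\bP_{k,m}:G\perp\bP_{k,m-1}\}.
\]
Note that $\bF_{0,0}=\R$ and $\bF_{0,1}=\{0\}$. A {\em basic monomial} is a monomial $J_\sigma(g_1\otimes\cdots\otimes g_k)$ with bounded $g_l\in\bH_1$. Basic monomials are regular.

We use the Hoeffding decomposition with respect to $X$, conditionally on $P$. For a tuple $\bi=(i_1,\ldots,i_k)$ of distinct indices write $P_\bi:=P_{i_1}\cdots P_{i_k}$ and $X_\bi:=(X_{i_1},\ldots,X_{i_k})$. Consider the finite measure
\[
Q_k:=\BE\sumne_{\bi}P_\bi^{2+2\alpha}\,\I\{(P,\bi)\in\cdot\}.
\]
The Hoeffding decomposition says that $L^2(\BP)=\bigoplus_{k\ge0}\bL_k$, where $\bL_k$ consists of the variables
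\begin{equation}\label{Hoeffding}
F=\sumne_{\bi}P_\bi^{1+\alpha}\,\Phi(P,\bi)(X_\bi),\qquad\Phi\in L^2(Q_k;\bH_k),
\end{equation}
with $\Phi(P,\bi)(X_\bi)$ invariant under permutations of $\bi$. Moreover, $\|F\|^2=k!\int\|\Phi\|_{\bH_k}^2\dd Q_k$.

Given $P$, let $u_1,u_2,\ldots$ be independent indices with distribution $P$. The coincidences in $(i_1,\ldots,i_k,u_1,\ldots,u_m)$ define a random pattern $\sigma_m\in\Sigma_{k,m}$. Let $q_\sigma(P,\bi)$ be the probability that $\sigma_m=\sigma$. Then
\begin{equation}\label{Jq}
J_\sigma h=\sumne_{\bi}P_\bi^{1+\alpha}q_\sigma(P,\bi)\,h(X_\bi),\qquad v_\sigma=\int q_\sigma\,\dd Q_k.
\end{equation}
In particular, $\bP_{k,m}\subset\bL_k$. We introduce the bounded self-adjoint operators
\[
R_{k,m}:=\frac1{k!}\sum_{\sigma\in\Sigma_{k,m}}v_\sigma^{-1}J_\sigma J_\sigma^*,
\]
which map $L^2(\BP)$ into $\bP_{k,m}$.

\begin{lemma}\label{l:approx}
If $F\in\bL_k$, then $R_{k,m}F\to F$ in $L^2(\BP)$ as $m\to\infty$.
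\end{lemma}
\begin{proof}
Write $F$ as in \eqref{Hoeffding}. By \eqref{Jq}, $J_\sigma^*F=k!\int q_\sigma\Phi\,\dd Q_k$, so that
\[
\langle R_{k,m}F,F\rangle=k!\sum_{\sigma\in\Sigma_{k,m}}v_\sigma\,\Big\|v_\sigma^{-1}\int q_\sigma\Phi\,\dd Q_k\Big\|_{\bH_k}^2.
\]
Extend $Q_k$ by the sample $(u_n)$. The sum is then the squared $L^2$-norm of the conditional expectation of $\Phi$ given $\sigma_m$. The patterns $\sigma_m$ generate an increasing sequence of $\sigma$-fields. By the law of large numbers their limiting block frequencies determine $P$ and $P_{i_1},\ldots,P_{i_k}$. They also determine $\bi$, since the masses are distinct. Martingale convergence gives $\langle R_{k,m}F,F\rangle\uparrow\|F\|^2$. In particular, $0\le R_{k,m}\le\mathrm{id}$ on $\bL_k$, and therefore $\|F-R_{k,m}F\|^2\le\langle F-R_{k,m}F,F\rangle\to0$.
\end{proof}

We abbreviate $\sigma-a:=\sigma|([m]\setminus\{a\})$.

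\begin{lemma}\label{l:L}
Formula \eqref{Delta} on basic monomials extends to a symmetric operator $L\colon\bP\to\bP$ with
\begin{equation}\label{lower}
(L+\lambda_{k,m})\frac{J_\sigma}{v_\sigma}=(\theta_k+m-1)\sum_{a\in[m]}\frac{J_{\sigma-a}}{v_{\sigma-a}},\qquad\sigma\in\Sigma_{k,m}.
\end{equation}
We have $L=-\lambda_{k,m}$ on $\bF_{k,m}$. For $\sigma\in\Sigma_{k,m}$ the operator
\[
U_\sigma:=\sum_{A\subset[m]}c_{k,m,|A|}\,\frac{J_{\sigma|A}}{v_{\sigma|A}}
\]
maps $\bH_k$ into $\bF_{k,m}$.
\end{lemma}
\begin{proof}
Let $a$ lie in the $l$-th block of $\sigma$. By \eqref{rec}, the ratio $(\theta_k+m-1)v_\sigma/v_{\sigma-a}$ equals $1+\alpha+n_l$ if $l\le k$. If $l>k$, it equals $n_l-1-\alpha$ for $n_l\ge2$ and $\theta+(r-1)\alpha$ for $n_l=1$. Summing over the $n_l$ choices of $a$ gives the coefficients in \eqref{Delta}. Hence \eqref{lower} holds on basic monomials.

Now use \eqref{lower} to define $L$ on formal sums of terms $J_\sigma h$. By Proposition \ref{p:ibp}, the identity $\langle LJ_\sigma h,J_\tau h'\rangle=\langle J_\sigma h,LJ_\tau h'\rangle$ holds for products $h,h'$ of bounded centred functions. By linearity and continuity it holds for all $h,h'$. If a formal sum $G$ vanishes a.s., then $\|LG\|^2=\langle G,L(LG)\rangle=0$. Thus $L$ is well defined and symmetric.

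If $G\in\bF_{k,m}$, then $(L+\lambda_{k,m})G$ belongs to $\bP_{k,m-1}$ by \eqref{lower}. By symmetry it is also orthogonal to this $L$-invariant space, so it vanishes. Conversely, let $(k,m)\ne(0,1)$ and suppose that $G\in\bP_{k,m}$ satisfies $LG=-\lambda_{k,m}G$. The symmetric operator $\prod_{j<m}(L+\lambda_{k,j})$ annihilates $\bP_{k,m-1}$. It multiplies $G$ by a non-zero constant, because
\begin{equation}\label{diff}
\lambda_{k,m}-\lambda_{k,j}=(m-j)(\theta_k+m+j-1)
\end{equation}
is positive for $j<m$. Hence $G\in\bF_{k,m}$.

By \eqref{lower} and \eqref{diff}, the coefficient of $J_{\sigma|A}/v_{\sigma|A}$ in $(L+\lambda_{k,m})U_\sigma$ vanishes for $A=[m]$, and for $|A|=j<m$ it equals
\[
(m-j)\big((\theta_k+m+j-1)c_{k,m,j}+(\theta_k+j)c_{k,m,j+1}\big).
\]
This is zero by \eqref{c}, which proves the last assertion for $(k,m)\ne(0,1)$. For $(k,m)=(0,1)$ we have $U_\sigma=0$.
\end{proof}

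\begin{lemma}\label{l:R}
We have $R_{k,m}G=\gamma_{k,m}G$ for $G\in\bF_{k,m}$, where $\gamma_{k,m}:=m!/(\theta_k+m)^{(m)}$. The spaces $\bF_{k,m}$ and $\bP_{k,m}$ are closed, and $L^2(\BP)=\bigoplus_{k,m}\bF_{k,m}$.
\end{lemma}
\begin{proof}
The first assertion is trivial for $(k,m)\in\{(0,0),(0,1)\}$, so we exclude these cases. From \eqref{lower} and the adjoint of \eqref{consistent} we obtain
\[
(L+\lambda_{k,j})R_{k,j}=j(\theta_k+j-1)R_{k,j-1},\qquad j\ge1.
\]
Apply this to an arbitrary element of $L^2(\BP)$ and take the scalar product with $G\in\bF_{k,m}$. By symmetry and \eqref{diff},
\[
(j-m)(\theta_k+j+m-1)R_{k,j}G=j(\theta_k+j-1)R_{k,j-1}G,\qquad j>m.
\]
The positive numbers $r_j:=j!/((j-m)!\,(\theta_k+j)^{(m)})$ satisfy the same recursion, so that $r_mR_{k,j}G=r_jR_{k,m}G$. Let $j\to\infty$. Since $r_j\to1$, Lemma \ref{l:approx} gives $R_{k,m}G=r_mG=\gamma_{k,m}G$.

This identity extends to the closure of $\bF_{k,m}$, which is therefore contained in $\bP_{k,m}$. Hence $\bF_{k,m}$ is closed. By induction, $\bP_{k,m}=\bigoplus_{j\le m}\bF_{k,j}$ is closed. By Lemma \ref{l:approx}, $\bigcup_m\bP_{k,m}$ is dense in $\bL_k$.
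\end{proof}

\begin{lemma}\label{l:inj}
The map $I_{k,m}$ is injective on $\bK_{k,m}$.
\end{lemma}
\begin{proof}
We can assume that $n:=k+m\ge1$. If $I_{k,m}(f)=0$, then \eqref{Hoeffding} and \eqref{Jq} show that $\sum_\sigma q_\sigma(P,\bi)f(\sigma)=0$ a.s.\ for all $\bi$. Let $p_1,\ldots,p_n>0$ have sum one. The density \eqref{density} is positive, so with positive probability there are distinct $i_1,\ldots,i_n$ for which $(P_{i_1},\ldots,P_{i_n})$ lies in a prescribed neighbourhood of $p$. Passing to the limit gives
\[
\sum_{u\in[n]^m}p_{u_1}\cdots p_{u_m}f(\sigma(u))=0,
\]
where $\sigma(u)$ is the pattern of $(1,\ldots,k,u_1,\ldots,u_m)$. The left-hand side is a homogeneous polynomial in $p$, so it vanishes identically. Since $f(\sigma(u))$ is symmetric in $u$, it is zero for each $u$. Every pattern is of the form $\sigma(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chaos}]
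By Lemmas \ref{l:R} and \ref{l:inj}, $I:=I_{k,m}$ is a bounded bijection between the Hilbert spaces $\bK_{k,m}$ and $\bP_{k,m}$. So is its adjoint, which is given by $(I^*G)(\sigma)=J_\sigma^*G/v_\sigma$. By \eqref{consistent}, $I^*G$ satisfies \eqref{condcent} if and only if $G\perp\bP_{k,m-1}$. Hence $I^*\bF_{k,m}=\bH_{k,m}$. On $\bF_{k,m}$ we have $II^*=k!R_{k,m}=k!\gamma_{k,m}$. Thus $I$ maps $\bH_{k,m}$ bijectively onto $\bF_{k,m}$, with inverse $I^*/(k!\gamma_{k,m})$, and
\[
\langle If,Ig\rangle=k!\,\gamma_{k,m}\,(f,g)_{k,m},\qquad f,g\in\bH_{k,m}.
\]
Together with Lemma \ref{l:R} this proves everything except \eqref{kernel}.

Let $G$ be the projection of $F$ onto $\bF_{k,m}$. By Lemma \ref{l:L}, $U_\sigma^*F=U_\sigma^*G$. Since $J_{\sigma|A}^*G=0$ for $A\ne[m]$ and $c_{k,m,m}=1/\gamma_{k,m}$, we get
\[
U_\sigma^*F=\frac{J_\sigma^*G}{\gamma_{k,m}v_\sigma}=k!\,f_{k,m}(\sigma).
\]
By \eqref{adjoint} this is \eqref{kernel}.
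\end{proof}

From now on $F_{k,m}:=I_{k,m}(f_{k,m})$ denotes the projection of $F$ onto $\bF_{k,m}$. We check that the theorem contains the expansion from \cite{Peccati08,LP}.

\begin{proposition}\label{p:DF}
Let $\alpha=0$, $F=F(\zeta)\in L^2(\BP)$ and $n\in\N$. Then $\sum_{k+m=n}F_{k,m}=\int f_n\,\dd\zeta^n$, where $f_n$ is given by \eqref{LPkernel}.
\end{proposition}
\begin{proof}
For $\sigma\in\Sigma_{k,j}$ and $e:=k+j$ we have $w_\sigma/v_\sigma=(\theta+e)^{(k)}/(s_1\cdots s_k)$. Hence \eqref{kernel} and \eqref{consistent} give
\[
\sum_{k+m=n}F_{k,m}=\frac{\theta+2n-1}{n!}\sum_{e=0}^n(-1)^{n-e}\binom ne(\theta+e)^{(n-1)}Y_e,\qquad
Y_e:=\sum_{k=0}^e\binom ek\sum_{\sigma\in\Sigma_{k,e-k}}\frac{J_\sigma D_F(\sigma)}{s_1\cdots s_k}.
\]
It remains to show that
\begin{equation}\label{Ye}
Y_e=\sum_{u\in\N^e}P_{u_1}\cdots P_{u_e}\,t(X_{u_1},\ldots,X_{u_e}),\qquad t(x):=\BE F\big(\zeta_{\rho+\delta_{x_1}+\cdots+\delta_{x_e}}\big).
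\end{equation}
Let $u$ have the distinct values $i_1,\ldots,i_r$ with multiplicities $s_1,\ldots,s_r$. By the aggregation property of the Dirichlet distribution, $t(X_{u_1},\ldots,X_{u_e})=T_F(s;X_{i_1},\ldots,X_{i_r})$. Write $\delta_{X_{i_l}}=(\delta_{X_{i_l}}-\nu)+\nu$ and expand. In a term with $k$ centred values, mark one position in $u$ for each of these values and divide by the number of ways to do so, which is the product of their multiplicities. There are $\binom ek$ sets of marked positions. Taking the marked positions as roots yields \eqref{Ye}.
\end{proof}

\section{Malliavin operators}\label{sec:Malliavin}

\subsection{The gradient}

Let $C$ be the Campbell measure on $\Omega\times\N$, given by $C(\dd\omega\times\{i\}):=P_i(\omega)\BP(\dd\omega)$. Let $\bD$ be the set of all $F=\psi(M_1,\ldots,M_d)$ with monomials $M_1,\ldots,M_d$ and $\psi\in C^1(\R^d)$. By Theorem \ref{t:chaos}, $\bD$ is dense in $L^2(\BP)$. We extend \eqref{nabla} by
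\[
\nabla_iF:=\sum_{j=1}^d(\partial_j\psi)(M_1,\ldots,M_d)\,\nabla_iM_j.
\]
A product of monomials is a sum of monomials, identically in the masses. On compact sets $\psi$ can be approximated by polynomials in the $C^1$-norm. Hence \eqref{ibp} holds for all $N\in\bD$.

\begin{proposition}\label{p:closable}
The operator $\nabla\colon\bD\to L^2(C)$ is well defined and closable in $L^2(\BP)$.
\end{proposition}
\begin{proof}
Let $F_n\in\bD$, with fixed representations, satisfy $F_n\to0$ in $L^2(\BP)$ and $\nabla F_n\to H$ in $L^2(C)$. Both assertions follow if we show that $H=0$. Since $\sum_iP_i\nabla_iF_n=0$, we have $\sum_iP_iH_i=0$ a.s. Take $G\in\bD$ and the regular monomial $M=\sum_iP_i^s$, where $s\ge2$ is an integer. By \eqref{ibp} with $N=F_nG$ and the product rule,
\[
\BE\,G\sum_iP_i\,\nabla_iM\,\nabla_iF_n=-\BE\,F_n\Big(G\,LM+\sum_iP_i\,\nabla_iM\,\nabla_iG\Big)\to0.
\]
Thus $\BE\,G\sum_iP_i^sH_i=0$ for all $G\in\bD$. Almost surely, all moments of the finite signed measure $\sum_iP_iH_i\delta_{P_i}$ on $[0,1]$ therefore vanish. As the masses are positive and distinct, $H=0$.
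\end{proof}

We denote the closure again by $\nabla$ and put
\[
\cE(F,G):=\BE\sum_iP_i\,\nabla_iF\,\nabla_iG,\qquad\cE(F):=\cE(F,F),\qquad F,G\in\dom(\nabla).
\]

\subsection{The divergence and the generator}

The {\em divergence} $\delta$ is the adjoint of $\nabla$. Since $\nabla$ is closed and densely defined, $\delta\nabla$ is the non-negative self-adjoint operator associated with the closed form $\cE$.

\begin{theorem}\label{t:generator}
The operator $-\delta\nabla$ agrees with $L$ on regular monomials and on $\bP$. Denoting it by $L$, we have
\begin{align*}
\dom(L)&=\Big\{F:\sum_{k,m}\lambda_{k,m}^2\|F_{k,m}\|^2<\infty\Big\},&
LF&=-\sum_{k,m}\lambda_{k,m}F_{k,m},\\
\dom(\nabla)&=\Big\{F:\sum_{k,m}\lambda_{k,m}\|F_{k,m}\|^2<\infty\Big\},&
\cE(F,G)&=\sum_{k,m}\lambda_{k,m}\langle F_{k,m},G_{k,m}\rangle.
\end{align*}
The basic monomials span a core for $L$.
\end{theorem}
\begin{proof}
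By continuity, \eqref{ibp} holds for all $N\in\dom(\nabla)$. Hence $-\delta\nabla M=LM$ for regular $M$. Given $h\in\bH_k$, choose linear combinations $h_n$ of products of bounded centred functions with $h_n\to h$. Then $J_\sigma h_n\to J_\sigma h$, and $LJ_\sigma h_n\to LJ_\sigma h$ by \eqref{lower}. As $\delta\nabla$ is closed, $-\delta\nabla=L$ on $\bP$. By Lemmas \ref{l:L} and \ref{l:R}, $\delta\nabla$ acts as $\lambda_{k,m}$ on $\bF_{k,m}$, and these spaces have orthogonal sum $L^2(\BP)$. The spectral theorem gives the formulas and shows that $\bP$ is a core. The above approximation then proves the last assertion.
\end{proof}

The semigroup generated by $L$ is therefore
\begin{equation}\label{Tt}
T_tF=\sum_{k,m}e^{-\lambda_{k,m}t}F_{k,m},\qquad t\ge0.
\end{equation}

\section{The Fleming--Viot process}\label{sec:FV}

\subsection{The Dirichlet form}

Let $\bS\subset\bD$ be the space of cylinder functions $F=\psi(\zeta(g_1),\ldots,\zeta(g_d))$, where $\psi\in C^\infty(\R^d)$ and the $g_j$ are bounded and measurable. For such $F$, $\nabla_iF$ is the directional derivative in \eqref{FSform} at $x=X_i$. Thus $\cE$ agrees on $\bS$ with the form of Feng and Sun.

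\begin{theorem}\label{t:closure}
For all $\alpha,\theta$ and $\nu$ the form \eqref{FSform} on $\bS$ is closable. If $\nu$ is non-atomic, then every element of $L^2(\BP)$ is a.s.\ a function of $\zeta$, and the closure is $(\cE,\dom(\nabla))$.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{p:closable}. The closure $\overline\bS$ of $\bS$ in $\dom(\nabla)$ contains the cylinder functions with $\psi\in C^1(\R^d)$. For the remaining assertions it suffices to show that $\bD\subset\overline\bS$ if $\nu$ is non-atomic.

By inclusion--exclusion, each $F\in\bD$ can be written as $\psi(M_1,\ldots,M_d)$ with $M_j=\sum_iP_i^{s_j}g_j(X_i)$. Choose nested finite measurable partitions $\mathcal B_n$ of $\BX$ whose cells have measure at most $1/n$ and on whose cells each $g_j$ oscillates by at most $1/n$. Pick $x_B\in B$ for each cell and set
\[
M_{j,n}:=\sum_{B\in\mathcal B_n}\zeta(B)^{s_j}g_j(x_B),\qquad F_n:=\psi(M_{1,n},\ldots,M_{d,n})\in\overline\bS.
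\]
Let $B_n(i)$ be the cell containing $X_i$. Almost surely any two of the $X_i$ are eventually separated, so that $\zeta(B_n(i))\downarrow P_i$. Hence
\[
\partial_iM_{j,n}=s_j\,\zeta(B_n(i))^{s_j-1}g_j(x_{B_n(i)})\to\partial_iM_j,\qquad
M_{j,n}=s_j^{-1}\sum_iP_i\,\partial_iM_{j,n}\to M_j,
\]
with uniform bounds. By dominated convergence, $F_n\to F$ in $L^2(\BP)$ and $\nabla F_n\to\nabla F$ in $L^2(C)$.
\end{proof}

\subsection{Reversibility}

In the rest of this section $0<\alpha<1$ and $\nu$ is the uniform distribution on $\BX=[0,1]$. We recall the construction of the two-parameter Fleming--Viot process from \cite{FRSW} ($\theta\ge0$) and \cite{SW} ($\theta<0$); both are reviewed in \cite{FPRW}. It starts from a path-continuous Hunt process $(\mu_y)_{y\ge0}$, called $\mathrm{SSSP}(\alpha,\theta)$, in the space of finite purely atomic measures on $[0,1]$. New atoms receive independent uniform locations, and the total mass $Z_y$ is a squared Bessel process $\mathrm{BESQ}(2\theta)$.

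For $\theta\ge0$ the transition kernel $K_y$ has the following form. Put $t:=2y$. Let $\Xi_\beta$ denote a PY process with parameters $\alpha,\beta$, multiplied by an independent gamma variable with shape $\beta$ and scale $t$ (so $\Xi_0=0$). Given $\mu_0=\sum_ib_i\delta_{x_i}$, the measure $\mu_y$ is the sum of $\Xi_\theta$ and one measure $\xi$ for each atom $b\delta_x$, all independent. With probability $e^{-b/t}$ we have $\xi=0$. Otherwise $\xi=Y\delta_U+\Xi_\alpha$, where $\Xi_\alpha$ is independent of $(Y,U)$ and
\begin{equation}\label{Laplace}
\BE\big[e^{-qY};\xi\ne0\big]=(1+qt)^\alpha\big(e^{-bq/(1+qt)}-e^{-b/t}\big).
\end{equation}
Given $Y$, the law of $U$ is a mixture of $\delta_x$ and $\nu$. The mass $\xi\{x\}$ is distributed as the value at time $y$ of a $\mathrm{BESQ}(-2\alpha)$ started at $b$ and absorbed at zero.

For $-\alpha<\theta<0$ the process is built in stages $[H_n,H_{n+1}]$, where $H_0=0$. In each stage the largest atom of $\mu_{H_n}$ evolves as a $\mathrm{BESQ}(-2\alpha)$, and the rest evolves as an independent $\mathrm{SSSP}(\alpha,\theta+\alpha)$. The stage ends when this atom reaches zero. The $H_n$ increase to the first zero of $Z$.

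In both cases let $\tau$ be the inverse of $y\mapsto\int_0^yZ_v^{-1}\dd v$. Each $\tau(u)$ precedes the first zero of $Z$. The process $\pi_u:=\mu_{\tau(u)}/Z_{\tau(u)}$, $u\ge0$, is called $\mathrm{FV}(\alpha,\theta)$. It is a Markov process, and the law of $\zeta$ is stationary for it. We take these facts from the cited papers.

\begin{theorem}\label{t:FV}
Let $0<\alpha<1$ and $\theta>-\alpha$. The transition semigroup of $\mathrm{FV}(\alpha,\theta)$ acts on $L^2(\BP)$ as $(T_{2u})_{u\ge0}$, where $T$ is given by \eqref{Tt}. In particular, $\mathrm{FV}(\alpha,\theta)$ is reversible with respect to the law of $\zeta$, and its Dirichlet form is the closure of $(2\cE,\bS)$.
\end{theorem}

We regard a basic monomial $M$ as a function of $\mu=\sum_ib_i\delta_{x_i}$ by inserting $(b_i,x_i)$ in \eqref{monomial}. If $\mu$ has $n<\infty$ atoms, then \eqref{Delta} reads
\begin{equation}\label{Deltafinite}
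\Delta M=\sum_{i=1}^n(b_i\partial_i^2-\alpha\partial_i)M+(\theta+n\alpha)\,\partial_0M,
\end{equation}
where $\partial_0$ is the derivative at zero with respect to the mass of an additional atom. Indeed, a factor of type (c) contributes $-\alpha(n-r+1)M^l$ to the sum and $M^l$ to $\partial_0M$, while the other factors do not contribute to $\partial_0M$. Let $Z$ denote the total mass and $d$ the degree of $M$. Then $ZM$ is a sum of basic monomials, and \eqref{Deltafinite} gives
\begin{equation}\label{DeltaZ}
\Delta Z=\theta,\qquad\Delta(ZM)=Z\Delta M+(\theta+2d)M.
\end{equation}
By truncation these identities also hold for infinitely many atoms.

\begin{lemma}\label{l:K}
If $\theta\ge0$, then $K_yM=e^{2y\Delta}M$ for every basic monomial $M$. The exponential series is a finite sum.
\end{lemma}
\begin{proof}
Let $t=2y$. For $s\in\N_0\cup(1+\alpha+\N_0)$ define the finite sum
\[
p_s(b):=\sum_{j\ge0}\frac{t^j}{j!}(b\partial_b^2-\alpha\partial_b)^j\,b^s.
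\]
The function $(1+qt)^\alpha e^{-bq/(1+qt)}$ solves $\partial_t\varphi=(b\partial_b^2-\alpha\partial_b)\varphi$ with initial value $e^{-qb}$. Expanding \eqref{Laplace} in $q$ therefore gives
\begin{equation}\label{mom1}
\BE[Y^n;\xi\ne0]=p_n(b)-e^{-b/t}p_n(0),\qquad p_n(0)=(-\alpha)^{(n)}t^n,\qquad n\in\N_0.
\end{equation}
If $B$ is an absorbed $\mathrm{BESQ}(-2\alpha)$ and $s\in1+\alpha+\N_0$, then $B_y^s-2s(s-1-\alpha)\int_0^yB_v^{s-1}\dd v$ is a martingale by It\^o's formula. By induction on $s$ we get $\BE\,\xi\{x\}^s=p_s(b)$. Hence
\begin{equation}\label{mom2}
\BE[Y^sg(U);\xi\ne0]=p_s(b)g(x),\qquad p_s(0)=0,\qquad s\in1+\alpha+\N_0,\ \nu(g)=0.
\end{equation}

Let $M$ have the factors $(s_l,g_l)$, $l\in[r]$. Take commuting variables $z_l$ with $z_l^2=0$ and put
\[
\Psi(\mu):=\prod_i\Big(1+\sum_lz_lb_i^{s_l}g_l(x_i)\Big),\qquad A:=1+\sum_lz_lp_{s_l}(0).
\]
The coefficient of $z_1\cdots z_r$ in $\Psi$ is $M$. Each coefficient is bounded by a multiple of a power of the total mass, which justifies the expectations below. Moreover, $\Psi$ is multiplicative over measures without common atoms.

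Write $z^S:=\prod_{l\in S}z_l$ for $S\subset[r]$. By \eqref{Mecke}, the coefficient of $z^S$ in $\BE\Psi(\Xi_\beta)$ vanishes if $S$ contains a centred factor. Otherwise it equals $\prod_{j=0}^{|S|-1}(\beta+j\alpha)\prod_{l\in S}(1-\alpha)^{(s_l-1)}t^{s_l}$. By the binomial series this means that $\BE\Psi(\Xi_\beta)=A^{-\beta/\alpha}$. Together with \eqref{mom1} and \eqref{mom2} we obtain
\begin{align*}
\BE\Psi(\xi)&=e^{-b/t}+A^{-1}\Big(1+\sum_lz_lp_{s_l}(b)g_l(x)-e^{-b/t}A\Big)\\
&=1+A^{-1}\sum_lz_l\big(p_{s_l}(b)-p_{s_l}(0)\big)g_l(x).
\end{align*}
By independence,
\[
K_y\Psi(\mu)=\sum_{S\subset[r]}z^SA^{-|S|-\theta/\alpha}\sumne_{(i_l)_{l\in S}}\ \prod_{l\in S}\big(p_{s_l}(b_{i_l})-p_{s_l}(0)\big)g_l(x_{i_l}).
\]
Let $\mathcal V$ be the finite-dimensional space spanned by the basic monomials obtained from $M$ by repeated lowering and deleting as in \eqref{Delta}, including $M$ itself. The last formula shows that $K_yM$ is a polynomial in $t$ with coefficients in $\mathcal V$ and constant term $M$. Since $A=1-\alpha t\sum_{l:s_l=1}z_l+O(t^2)$, only $S=[r]$ and the sets $S=[r]\setminus\{l\}$ with $s_l=1$ contribute to the linear term. They give the two sums in \eqref{Delta}. The same applies to each monomial spanning $\mathcal V$. Thus $(K_y)$ is a matrix semigroup on $\mathcal V$ with generator $2\Delta$.
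\end{proof}

\begin{proof}[Proof of Theorem \ref{t:FV}]
Let $M$ be a basic monomial of degree $d$. We claim that
\begin{equation}\label{mart}
M(\mu_y)-2\int_0^y\Delta M(\mu_v)\,\dd v
\end{equation}
is a c\`adl\`ag local martingale before the first zero of $Z$.

For $\theta\ge0$ it is a martingale on $[0,\infty)$ by Lemma \ref{l:K}. To check path regularity, fix $y_0>0$ and $N\in\mathcal V$. By the strong Markov property, $K_{y_0-y}N(\mu_y)$, $y\le y_0$, is the optional projection of the integrable variable $N(\mu_{y_0})$. It is therefore a.s.\ c\`adl\`ag. The matrices $K_{y_0-y}$ on $\mathcal V$ have inverses that are continuous in $y$, so $M(\mu_y)$ is c\`adl\`ag as well.

For $\theta<0$ write $\mu_y=B_y\delta_x+\mu'_y$ during one stage. Then
\[
M(\mu_y)=M(\mu'_y)+\sum_lB_y^{s_l}g_l(x)M_{-l}(\mu'_y),
\]
where $M_{-l}$ is $M$ without its $l$-th factor. Apply It\^o's formula to $B^{s_l}$ and the case already proved to the independent process $\mu'$. The drift is twice the sum of $b\partial_b^2-\alpha\partial_b$, acting on the distinguished atom, and of the operator $\Delta$ with parameter $\theta+\alpha$, acting on $\mu'$. By \eqref{Deltafinite} and truncation this sum is $\Delta$. Joining the stages proves the claim.

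We now normalize and change time in the manner of Shiga \cite{Shiga90}. Comparing \eqref{mart} for $M$, $Z$ and $ZM$, we get from \eqref{DeltaZ} and the continuity of $Z$ that $\dd[M(\mu),Z]_y=4d\,M(\mu_y)\,\dd y$. In particular, $\dd[Z]_y=4Z_y\,\dd y$. By It\^o's formula, $M(\mu_y/Z_y)=Z_y^{-d}M(\mu_y)$ has the drift
\[
2Z_y^{-d}\Delta M(\mu_y)+\big(2d(d+1)-2\theta d-4d^2\big)Z_y^{-d-1}M(\mu_y)=2Z_y^{-1}LM(\mu_y/Z_y).
\]
Hence $M(\pi_u)-2\int_0^uLM(\pi_v)\,\dd v$ is a local martingale. It is bounded on bounded intervals and thus a martingale.

By stationarity, the transition operators $\tilde T_u$ of $(\pi_u)$ are contractions on $L^2(\BP)$. We have shown that
\[
\langle\tilde T_uF,G\rangle=\langle F,G\rangle+2\int_0^u\langle\tilde T_vLF,G\rangle\,\dd v,\qquad G\in L^2(\BP),
\]
for basic monomials $F$. These span a core, so the identity holds for all $F\in\dom(L)$. For $F\in\bF_{k,m}$ it yields $\tilde T_uF=e^{-2\lambda_{k,m}u}F$. By Theorem \ref{t:chaos}, $\tilde T_u=T_{2u}$. These operators are self-adjoint, which is reversibility. Theorem \ref{t:closure} identifies the form.
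\end{proof}

\section{The Poincar\'e inequality}\label{sec:Poincare}

We return to general $\alpha,\theta$ and $\nu$. For $\alpha=0$ and $F=F(\zeta)$ the following inequality is due to Stannat \cite{Stannat00}. As in \cite{LP}, it can be read off from the chaos expansion.

\begin{theorem}\label{t:Poincare}
For $F\in\dom(\nabla)$,
\begin{equation}\label{Poincare}
\BV(F)\le\frac{\cE(F)}{(1+\alpha)(\theta+\alpha)}.
\end{equation}
Equality holds if and only if $F=\BE F+\sum_iP_i^{1+\alpha}g(X_i)$ for some $g\in L^2(\nu)$ with $\nu(g)=0$.
\end{theorem}
\begin{proof}
Recall that $\bF_{0,0}=\R$ and $\bF_{0,1}=\{0\}$. The chaos $\bF_{1,0}$ has degree $1+\alpha<2$, and all others have degree at least two. The function $\lambda$ is strictly increasing on $[1,\infty)$, and $\lambda(1+\alpha)=(1+\alpha)(\theta+\alpha)$. Now apply Theorem \ref{t:generator}.
\end{proof}

If $\nu$ has atoms, the extremal variables need not be functions of $\zeta$. The next result says exactly when the constant can be improved for cylinder functions.

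\begin{theorem}\label{t:sharp}
Let $\alpha>0$. The constant in \eqref{Poincare} is optimal on $\bS$ if and only if $L^2(\nu)$ has infinite dimension.
\end{theorem}
\begin{proof}
If the dimension is infinite, there are sets $B$ with $\varepsilon:=\nu(B)$ positive and arbitrarily small. For $s\ge1$ dominated convergence gives
\[
\varepsilon^{-1}\BE\,\zeta(B)^s=\BE\sum_iP_i\Big(P_i+\sum_{j\ne i}P_j\I_B(X_j)\Big)^{s-1}\to w(s)\qquad\text{as }\varepsilon\to0.
\]
Put $d:=1+\alpha$ and $F:=\zeta(B)^d\in\overline\bS$. Then $\BV(F)\sim\varepsilon w(2d)$ and $\cE(F)=d^2\,\BE\,\zeta(B)^{2d-1}(1-\zeta(B))$. By \eqref{rec},
\[
\frac{\cE(F)}{\BV(F)}\to d^2\Big(\frac{w(2d-1)}{w(2d)}-1\Big)=d^2\Big(\frac{\theta+2d-1}{d}-1\Big)=\lambda(d).
\]

Now let the dimension be finite, so that $\BX$ splits into atoms $A_1,\ldots,A_q$ of $\nu$. Each $F\in\bS$ is a.s.\ a function of $Y:=(\zeta(A_1),\ldots,\zeta(A_q))$. Suppose that $F_n\in\bS$ have mean zero and variance one and that $\cE(F_n)\to\lambda(1+\alpha)$. Since $\lambda(2)>\lambda(1+\alpha)$, the distance of $F_n$ from the finite-dimensional space $\bF_{1,0}$ tends to zero. A subsequence converges to some $G=\sum_iP_i^{1+\alpha}g(X_i)\ne0$, which is again a function of $Y$. We can assume that $g$ equals a non-zero constant on $A_1$.

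Represent the marked point set as $\{(V_i,X'_i)\}$, with the $V_i$ from Section \ref{sec:PY} and independent marks $X'_i$. Condition on $X'$ and $V_3,V_4,\ldots$, and restrict to the event $\{X'_1,X'_2\in A_1\}$. Then $Y$ and $V_1+V_2$ are determined, while $V_1/(V_1+V_2)$ has a density. By strict convexity, $V_1^{1+\alpha}+V_2^{1+\alpha}$ is not a.s.\ constant, and so neither is $G$. This is a contradiction.
\end{proof}

We do not determine the optimal constant on $\bS$ in the finite-dimensional case.

\section{A reverse Poincar\'e inequality}\label{sec:reverse}

Let $\bR$ be the span of the monomials all of whose factors are of type (a) or (b). For such a monomial $M$ of degree $d$ we centre the Hessian in both indices with respect to $P$. This gives the {\em second order gradient}
\begin{equation}\label{nabla2}
\nabla^2_{i,j}M:=\partial_i\partial_jM-(d-1)(\partial_iM+\partial_jM)+d(d-1)M,
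\end{equation}
the analogue of the operator in \cite[Section 9]{LP}. We extend it linearly and put
\[
\cE_2(F,G):=\BE\sum_{i,j}P_iP_j\,\nabla^2_{i,j}F\,\nabla^2_{i,j}G.
\]

\begin{proposition}\label{p:second}
The operator $\nabla^2$ is well defined on $\bR$. It has a unique extension to $\dom(L)$ which is continuous for the graph norm, and
\begin{equation}\label{second}
\cE_2(F,G)=\langle LF,LG\rangle-\theta\,\cE(F,G),\qquad F,G\in\dom(L).
\end{equation}
\end{proposition}
\begin{proof}
For the monomials spanning $\bR$, \eqref{second} is Lemma \ref{l:second}. It shows that $\nabla^2$ is well defined and continuous on $\bR$. It remains to see that $\bR$ is a core for $L$. Let $M$ be regular with $l$-th factor of type (c). Since $\sum_iP_i=1$, $M$ equals $M^l$ minus the monomials obtained from $M^l$ by raising one exponent by one. All of these are regular and have fewer factors of type (c). Hence $\bR$ contains the basic monomials, and Theorem \ref{t:generator} applies.
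\end{proof}

With \eqref{second} at hand, the argument of \cite{LP}, which was motivated by \cite{ST24}, gives the reverse inequality.

\begin{theorem}\label{t:reverse}
Let $F\in\dom(L)$ and suppose that $\cE_2(F,F)\le c\,\cE(F)$ for some $c\ge0$. Then
\begin{equation}\label{reverse}
\cE(F)\le(c+\theta)\BV(F).
\end{equation}
For non-constant $F\in\bF_{k,m}$ and $c=\lambda_{k,m}-\theta$, both inequalities are equalities.
\end{theorem}
\begin{proof}
By \eqref{second}, $\|LF\|^2\le(c+\theta)\cE(F)$. Hence
\[
\cE(F)^2=\langle F-\BE F,LF\rangle^2\le(c+\theta)\BV(F)\,\cE(F).
\]
This proves \eqref{reverse} if $\cE(F)>0$. Otherwise $F$ is constant. The last assertion follows from Theorem \ref{t:generator} and \eqref{second}.
\end{proof}

\begin{remark}
For $\alpha>0$ one cannot replace $\dom(L)$ by $\bS$ and use the pathwise Hessian. If $g\in\bH_1$ is bounded and non-zero, then $F=\zeta(g)$ has vanishing Hessian, but $\cE(F)/\BV(F)=(\theta+\alpha)/(1-\alpha)>\theta$.
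\end{remark}

\appendix
\section{Moment identities}

Let $M$ and $N$ be monomials of degrees $a$ and $b$. We put $\kappa:=\theta+a+b-1$ and
\[
\Lambda_1:=\sum_iP_i\,\partial_iM\,\partial_iN,\qquad\Lambda_2:=\sum_{i,j}P_iP_j\,(\partial_i\partial_jM)(\partial_i\partial_jN).
\]
Sorting the terms of $MN$ by the coincidences among the summation indices, we write $MN$ as a sum of monomials. They are indexed by the partial matchings $\pi$ between the factors of $M$ and those of $N$, where matched factors $(s,g)$ and $(t,h)$ merge into $(s+t,gh)$. Let $E_\pi$ be the expectation of the monomial belonging to $\pi$. By \eqref{rec}, lowering one of its exponents $u>1+\alpha$ by one multiplies the expectation by $\kappa/(u-1-\alpha)$.

\begin{proof}[Proof of Proposition \ref{p:ibp}]
We have $\sum_iP_i\nabla_iM\nabla_iN=\Lambda_1-abMN$ and $ab+\lambda(a)=\kappa a$. So we must show that
\begin{equation}\label{A1}
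\BE\Lambda_1+\BE N\Delta M=\kappa a\,\BE MN.
\end{equation}
Split the left-hand side according to the factor $l$ of $M$ on which $\partial_i$ or $\Delta$ acts. We show that the $l$-th part equals $\kappa s_l\sum_\pi E_\pi$.

Let $l$ be of type (a) or (b) and fix $\pi$. Let $t$ be the exponent of the factor matched with $l$, where $t:=0$ if $l$ is unmatched. If $l$ is of type (b) and unmatched, then both the contribution of $\pi$ and $E_\pi$ vanish, since $\nu(g_l)=0$. Otherwise $s_l+t\ge2$, and the contribution is
\[
\frac{s_lt+s_l(s_l-1-\alpha)}{s_l+t-1-\alpha}\,\kappa E_\pi=\kappa s_lE_\pi.
\]

Let $l$ be of type (c). Fix a matching $\pi'$ between $M^l$ and $N$, with expectation $E'$. Let $t_1,\ldots,t_n$ be the exponents of the factors of $N$ that $\pi'$ leaves unmatched. The monomial of $\pi'$ has $r-1+n$ factors, and $\pi'$ has $n+1$ extensions $\pi$ to $M$. By \eqref{rec}, the extension leaving $l$ unmatched has $\kappa E_\pi=(\theta+(r-1+n)\alpha)E'$. The extension matching $l$ with the $j$-th free factor has $\kappa E_\pi=(t_j-\alpha)E'$. The sum of these values is
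\[
(\theta+(r-1)\alpha)E'+(t_1+\cdots+t_n)E'.
\]
The two terms are the contributions of $l$ and $\pi'$ to $\BE N\Delta M$ and to $\BE\Lambda_1$, respectively.
\end{proof}

\begin{lemma}\label{l:second}
If all factors of $M$ and $N$ are of type (a) or (b), then $\cE_2(M,M)<\infty$ and $\cE_2(M,N)=\langle LM,LN\rangle-\theta\,\cE(M,N)$.
\end{lemma}
\begin{proof}
The expression $\Lambda_2$ is a finite combination of sums of the form \eqref{monomial} with exponents larger than $\alpha$. Indeed, for $\alpha>0$ the exponents are at least $\min(1,2\alpha)$, and for $\alpha=0$ those in terms with non-zero coefficient are at least one. By \eqref{Mecke}, all terms are absolutely integrable.

Put $e_0:=\BE MN$ and $e_1:=\BE\Lambda_1$. We can ignore matchings that leave a factor of type (b) unmatched, since all their terms have expectation zero. For any other $\pi$ write the exponents of the merged monomial as $u_l=s_l+t_l\ge2$, where $s_l$ comes from $M$, $t_l$ comes from $N$, and one of them may be zero. Let
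\[
x_l:=\frac{s_lt_l}{u_l-1-\alpha},\qquad x_\pi:=\sum_lx_l.
\]
Then $e_1=\kappa\sum_\pi x_\pi E_\pi$ and $s_l(s_l-1-\alpha)/(u_l-1-\alpha)=s_l-x_l$.

In $\Delta M\Delta N-\Lambda_2$ either two different exponents are lowered by one, or one exponent is lowered by two. In the second case the coefficient is
\[
s_lt_l\big((s_l-1-\alpha)(t_l-1-\alpha)-(s_l-1)(t_l-1)\big)=-\alpha s_lt_l(u_l-2-\alpha).
\]
Using \eqref{rec} twice, we see that $\pi$ contributes $\kappa(\kappa-1)E_\pi$ times
\begin{align*}
\sum_{l\ne l'}\big((s_l-x_l)(t_{l'}-x_{l'})-x_lx_{l'}\big)-\alpha x_\pi
&=ab-(a+b)x_\pi-\sum_l\big(s_lt_l-(u_l-\alpha)x_l\big)\\
&=ab-(a+b-1)x_\pi.
\end{align*}
Therefore
\[
\BE\,\Delta M\Delta N=\BE\Lambda_2+\kappa(\kappa-1)ab\,e_0-(\kappa-1)(a+b-1)e_1.
\]
By \eqref{A1}, $\BE N\Delta M=\kappa ae_0-e_1$ and $\BE M\Delta N=\kappa be_0-e_1$. Also $\cE(M,N)=e_1-abe_0$, $\lambda(a)=a(\kappa-b)$ and $\lambda(b)=b(\kappa-a)$. Hence, in $\langle LM,LN\rangle-\theta\cE(M,N)-\BE\Lambda_2$, the coefficient of $e_1$ is
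\[
-(\kappa-1)(a+b-1)+\lambda(a)+\lambda(b)-\theta=-2(a-1)(b-1),
\]
and the coefficient of $ab\,e_0$ is
\[
\kappa(\kappa-1)-\kappa(\kappa-a)-\kappa(\kappa-b)+(\kappa-a)(\kappa-b)+\theta=(a-1)(b-1).
\]
On the other hand, \eqref{nabla2} and Euler's identity $\sum_jP_j\partial_i\partial_jM=(a-1)\partial_iM$ give
\[
\sum_{i,j}P_iP_j\,\nabla^2_{i,j}M\,\nabla^2_{i,j}N=\Lambda_2-2(a-1)(b-1)\Lambda_1+ab(a-1)(b-1)MN.
\]
Taking expectations finishes the proof.
\end{proof}

\end{document}
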